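\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
\newcommand{\Ab}{\mathcal{A}\mathrm{b}}
\newcommand{\Cat}{\mathcal{C}\mathrm{at}}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tw}{\operatorname{Tw}}
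\newcommand{\ev}{\mathrm{ev}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\dBW}{\dim_{\mathrm{BW}}}
\newcommand{\dHM}{\dim_{\mathrm{HM}}}
\newcommand{\tqed}{\hfill$\triangleleft$}

\begin{document}

\title[Rectification via cohomological dimension]{Rectification of homotopy commutative diagrams \\ via cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the small categories $I$ for which every homotopy commutative diagram of shape $I$ can be made to commute strictly. For pointed connected spaces, or for simply connected spaces, these are the categories of Baues--Wirsching dimension at most $2$. For spectra, or for complexes of abelian groups, they are the categories of Hochschild--Mitchell dimension at most $2$. We prove corresponding results for higher homotopy categories and for natural transformations.
\end{abstract}

\maketitle

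\section{Introduction}

Start with a square of spaces which commutes up to homotopy. By choosing a homotopy and passing to mapping cylinders, one may replace it by a square which commutes strictly. For a cube this can fail. The six homotopies assemble into a loop in a mapping space, and a Toda bracket not containing zero gives an example where no choices make this loop null. This raises a basic question: for which small categories $I$ can \textit{every} homotopy commutative diagram of shape $I$ be rectified?

The rectification of an individual diagram has been studied at length. Cooke \cite{Coo78} gave an obstruction theory when $I$ is a group, and Dwyer--Kan--Smith \cite{DKS86,DKS89} treated general $I$. When the relevant fundamental groups are abelian, the obstructions lie in the cohomology of $I$ in degrees $3$ and higher. This gives a sufficient condition, but does not say which classes arise from diagrams of spaces or spectra. For a group acting on unpointed spaces, a converse follows from the theorem of Eilenberg--MacLane \cite{EM47} that every class in $H^3$ is the obstruction of an outer action on a group. That argument says nothing about other shapes, nor about pointed spaces, simply connected spaces, or spectra. To our knowledge, the question has remained open in each of these settings.

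In this paper we answer it for all small categories $I$, as follows.
\begin{enumerate}
\item For pointed connected spaces, and for simply connected spaces, all diagrams can be rectified if and only if the Baues--Wirsching dimension $\dBW I$ is at most $2$.
\item For spectra, and for complexes of abelian groups, all diagrams can be rectified if and only if the Hochschild--Mitchell dimension $\dHM I$ is at most $2$.
\end{enumerate}
The main point is necessity. A cohomology class of $I$ determines an $\infty$-category $E$ with homotopy category $I$. We construct representations of $E$ in spaces and in spectra which are rigid enough that the class can be recovered from the underlying homotopy commutative diagram.

We fix notation in \S\ref{ssec:conventions} and state the results in full in \S\ref{ssec:outline}. Some concrete consequences, including a shape for which the stable and unstable answers differ, are collected in \S\ref{ssec:examples}.

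\subsection{Conventions}\label{ssec:conventions}

We use $\infty$-categories as in \cite{Lur09,Lur17}. Throughout, $I$ is a small ordinary category. We write $\calS$, $\calS_\ast^{\mathrm{cn}}$, and $\calS^{\mathrm{sc}}$ for the $\infty$-categories of spaces, pointed connected spaces, and unpointed simply connected spaces. We write $\Sp$ for spectra and $\calD(\bbZ)$ for the derived $\infty$-category of abelian groups. Homology and cohomology of spaces are taken with integer coefficients.

For $n\geq 1$, the homotopy $n$-category $\h_n\calC$ of $\calC$ is obtained by applying $\tau_{\leq n-1}$ to mapping spaces, and $\h\calC=\h_1\calC$. A functor $F\colon I\to\h_n\calC$ is \textit{rectifiable} if it is equivalent to a composite $I\to\calC\to\h_n\calC$. For spaces, spectra, and complexes, any functor $I\to\calC$ is modeled by a strictly commutative diagram \cite[Proposition 1.3.4.25]{Lur17}, so for $n=1$ this is the classical notion.

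\subsection{Outline}\label{ssec:outline}

\subsubsection{Extensions and rectifications}(\S\ref{sec:extensions}, \S\ref{sec:rectifications}).

In \S\ref{sec:extensions} we recall the two dimensions and the classification of linear extensions of $I$, and extract a criterion for a diagram not to be rectifiable. In \S\ref{sec:rectifications} we show that the dimension bounds are sufficient. In the stable case, and for $n\geq 2$, this is a direct application of known obstruction theory. For spaces and $n=1$ one must also deal with nonabelian fundamental groups of mapping spaces.

\subsubsection{Diagrams of spaces}(\S\ref{sec:spaces}).

\begin{theorem*}[Theorem \ref{thm:unstable}]
For $n\geq 1$, the following are equivalent:
\begin{enumerate}
\item $\dBW I\leq n+1$;
\item Every functor $I\to\h_n\calS_\ast^{\mathrm{cn}}$ is rectifiable;
\item Every functor $I\to\h_n\calS^{\mathrm{sc}}$ is rectifiable.
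\end{enumerate}
If $n\geq 2$ or $I$ is a groupoid, these are also equivalent to the same statement for $\calS$, and to the same statement for all $\infty$-categories.\tqed
\end{theorem*}

The counterexamples are built from the representable presheaves of $E$, with the precomposition maps recorded by cap products.

\begin{rmk}
For $n=1$ and arbitrary unpointed spaces, the condition $\dBW I\leq 2$ is necessary by the theorem, but it is not sufficient. The monoid $\Idem=\{1,e\}$ with $e^2=e$ has dimension $1$, and the unsplittable homotopy idempotent of Freyd--Heller \cite{FH93} is not rectifiable. We do not give a characterization in that setting unless $I$ is a groupoid.\tqed
\end{rmk}

\subsubsection{Diagrams of spectra}(\S\ref{sec:spectra}).

\begin{theorem*}[Theorem \ref{thm:stable}]
For $n\geq 1$, the following are equivalent:
\begin{enumerate}
\item $\dHM I\leq n+1$;
\item Every functor $I\to\h_n\calC$ with $\calC$ stable is rectifiable;
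\item Every functor $I\to\h_n\Sp$ is rectifiable;
\item Every functor $I\to\h_n\calD(\bbZ)$ is rectifiable.\tqed
\end{enumerate}
\end{theorem*}

Cap products are not available here. We instead record the precomposition maps, of which there may be any cardinal number, in the structure of a torsion-free abelian group. This uses two classical devices from the construction of large rigid groups: distinguished subgroups marked by primes, as in Corner's work \cite{Cor69}, and Shelah's use of stationary sets \cite{She74}.

\subsubsection{Transformations and computations}(\S\ref{sec:complements}).

The comparison functor $\h\Fun(I,\calC)\to\Fun(I,\h\calC)$ is full and essentially surjective when $I$ is free; a form of this is one of Heller's axioms for a homotopy theory \cite{Hel88}. We identify all shapes with this property.

\begin{theorem*}[Theorem \ref{thm:full}]
For $\calC=\calS_\ast^{\mathrm{cn}}$ or $\calS^{\mathrm{sc}}$, the comparison functor is full and essentially surjective if and only if $\dBW I\leq 1$. For $\calC=\Sp$ or $\calD(\bbZ)$, this holds if and only if $\dHM I\leq 1$.\tqed
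\end{theorem*}

\subsection{Examples}\label{ssec:examples}

The dimensions used below are computed in \S\ref{ssec:computations}.

\subsubsection{Homotopy actions}

For a group $G$, both dimensions equal the cohomological dimension of $G$. Thus every homotopy action of $G$ on a spectrum comes from an honest action if and only if $\operatorname{cd}G\leq 2$. The same holds for complexes of abelian groups, and for simply connected spaces. No finiteness assumption on $G$ is needed.

\subsubsection{Commuting idempotents}

We have $\dHM\Idem^k=0$ and $\dBW\Idem^k=k$. So any finite number of homotopy idempotents on a spectrum which commute up to homotopy can be replaced by strictly commuting strict idempotents. On a pointed connected space this can be done for two idempotents. It can fail for three, even on a finite simply connected complex (Remark \ref{rmk:finite}).

\subsubsection{The real line}

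The poset $(\bbR,\leq)$ has dimension at least $3$. Thus there is a functor $\bbR\to\h\calS^{\mathrm{sc}}$ which does not come from any $\bbR$-indexed diagram of spaces, and likewise for spectra. In other words, a persistent homotopy type with one real parameter need not arise from a filtered space.

\section{Extensions of small categories}\label{sec:extensions}

This section sets up the obstruction theory. We recall the cohomology of small categories in \S\ref{ssec:cohomology} and linear extensions in \S\ref{ssec:linear}. In \S\ref{ssec:sections} we relate these to rectification.

\subsection{Cohomology and dimension}\label{ssec:cohomology}

The twisted arrow category $\Tw I$ has the morphisms of $I$ as objects. A morphism $f\to g$ is a pair $(v,u)$ with $g=vfu$. A \textit{natural system} on $I$ is a functor $D\colon\Tw I\to\Ab$, and we write $v_\ast u^\ast$ for the action of $(v,u)$. The cohomology of $I$ in the sense of Baues--Wirsching \cite{BW85} is
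\[
H^k(I;D)=\lim\nolimits^k_{\Tw I}D=\Ext^k(\bbZ,D).
\]
A \textit{bimodule} is a functor $M\colon I^{\mathrm{op}}\times I\to\Ab$. It determines the natural system sending $f\colon x\to y$ to $M(x,y)$. The cohomology of this natural system is the Hochschild--Mitchell cohomology $\Ext^k(\bbZ I,M)$, computed in bimodules, where $\bbZ I(x,y)$ is free on $I(x,y)$; see \cite{Mit72,BW85}.

\begin{defn}
The dimension $\dBW I$ is the projective dimension of the constant natural system $\bbZ$. The dimension $\dHM I$ is the projective dimension of the bimodule $\bbZ I$.\tqed
\end{defn}

\begin{lemma}\label{lem:syzygy}
Fix $k\geq 1$. If $\dBW I\geq k$, then $H^k(I;D)\neq 0$ for some natural system $D$ whose values are free abelian groups, finitely generated if $I$ is finite. If $\dHM I\geq k$, then $D$ may be taken to come from a bimodule with free abelian values.
\end{lemma}
\begin{proof}
Resolve $\bbZ$, respectively $\bbZ I$, by a complex $P_\bullet$ of sums of linearized representable functors. The sums may be taken finite if $I$ is finite. Let $D$ be the image of $P_k\to P_{k-1}$; its values are subgroups of free abelian groups. If the cocycle $P_k\to D$ were a coboundary, then $D$ would be a summand of $P_{k-1}$. This would give a projective resolution of length $k-1$.
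\end{proof}

\subsection{Linear extensions}\label{ssec:linear}

Let $O$ be the set of objects of $I$. Write $\Cat_O$ for the $\infty$-category of $\infty$-categories $E$ equipped with an essentially surjective functor $O\to E$. It is modeled by simplicial categories with object set $O$, and its limits are computed on the mapping spaces $E(x,y)$.

\begin{defn}
An \textit{extension} of $I$ is a map $E\to I$ in $\Cat_O$ inducing bijections $\pi_0E(x,y)\to I(x,y)$. We write $E_f$ for the component over $f$. The extension is \textit{linear of degree $n\geq 1$} if each $E_f$ is a space $K(A,n)$ with $A$ abelian.\tqed
\end{defn}

For any extension, composition with points of $E_u$ and $E_v$ makes $f\mapsto H_n(E_f)$ into a natural system, which we denote by $H_nE$. We shall use the following known classification.

\begin{theorem}\label{thm:classification}
A linear extension $E$ of degree $n\geq 1$ has a characteristic class $\theta(E)\in H^{n+2}(I;H_nE)$ with the following properties.
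\begin{enumerate}
\item The map $E\to I$ has a section in $\Cat_O$ if and only if $\theta(E)=0$;
\item A map $E\to E'$ of linear extensions of degree $n$ carries $\theta(E)$ to $\theta(E')$;
\item Every pair of a natural system $D$ and a class in $H^{n+2}(I;D)$ is isomorphic to $(H_nE,\theta(E))$ for some $E$.\qed
\end{enumerate}
\end{theorem}

For $n=1$ this is the classification of abelian track categories; see Baues--Dreckmann \cite{BD89} and Baues--Jibladze \cite{BJ02}. For $n\geq 2$, the class is the $k$-invariant of Dwyer--Kan--Smith \cite{DKS86}. Their cohomology is identified with that of \S\ref{ssec:cohomology}, with a shift of one degree, in \cite{BB11}; see also \cite{HNP18}.

\subsection{Rectifications as sections}\label{ssec:sections}

Fix $F\colon I\to\h_n\calC$. Define $\calC_F\in\Cat_O$ by $\calC_F(x,y)=\Map_\calC(Fx,Fy)$, and form the pullback
\[
E(F)=I\times_{\h_n\calC_F}\calC_F
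\]
in $\Cat_O$. This is an extension of $I$, and $E(F)_f$ is the $(n-1)$-connected cover of $\Map_\calC(Fx,Fy)$ at $Ff$.

\begin{lemma}\label{lem:sections}
The functor $F$ is rectifiable if and only if $E(F)\to I$ has a section.
\end{lemma}
\begin{proof}
The space of sections is a fiber of the restriction map from the space of lifts of $F$ to the space of lifts of $F|_O$. The latter is a product of fibers of the map of maximal subgroupoids $\calC^\simeq\to(\h_n\calC)^\simeq=\tau_{\leq n}\calC^\simeq$, so it is connected. Thus there is a section exactly when there is a lift.
\end{proof}

We need a way to form quotients. Suppose given normal subgroups
\[
\Gamma(g)\subset\pi_1(\Map_\calC(X,Y),g)
\]
for all maps $g$ in $\calC$, preserved by change of basepoint along paths and by composition on either side. Model $\h_2\calC$ by a category enriched in groupoids, and identify parallel $2$-cells which differ by an element of $\Gamma$. This respects vertical composition and whiskering, and hence horizontal composition. We write $\h_2\calC/\Gamma$ for the result. For instance, $\Gamma$ may consist of the commutator subgroups.

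Write $H_n(F)$ for the natural system sending $f\colon x\to y$ to the $n$th homology of the component of $Ff$ in $\Map_\calC(Fx,Fy)$. All of our counterexamples are detected by the following.

\begin{prop}\label{prop:detect}
Let $E$ be a linear extension of degree $n$ with $\theta(E)\neq 0$. Let $X\colon E\to\calC$ be a functor, and set $F=\h_nX\colon I\simeq\h_nE\to\h_n\calC$. If the map of natural systems $H_nE\to H_n(F)$ has a retraction, then $F$ is not rectifiable.
\end{prop}
\begin{proof}
The functor $X$ induces a map of extensions $E\to E(F)$. Let $E'$ be $\h_{n+1}E(F)$ if $n\geq 2$, and the quotient of $\h_2E(F)$ by the commutator subgroups if $n=1$. Then $E'$ is linear of degree $n$, and $H_nE'\cong H_nE(F)$ by the Hurewicz theorem.

The map $H_nE\to H_n(F)$ factors through $H_nE(F)$, so $H_nE\to H_nE'$ has a retraction. By Theorem \ref{thm:classification}(2), we get $\theta(E')\neq 0$. Thus $E'$ has no section, and so neither does $E(F)$.
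\end{proof}

\section{Constructing rectifications}\label{sec:rectifications}

This section proves that the dimension bounds are sufficient. In \S\ref{ssec:towers} we refine the Postnikov tower of an $\infty$-category so that all of its layers are abelian. In \S\ref{ssec:lifting} we lift diagrams and transformations along this tower.

\subsection{Towers with abelian layers}\label{ssec:towers}

\begin{defn}
An $\infty$-category $\calC$ is \textit{prosolvable} if the groups $G=\pi_1(\Map_\calC(X,Y),g)$ have filtrations $G=\Gamma_1\supset\Gamma_2\supset\cdots$ by normal subgroups, preserved by change of basepoint and composition, such that
\begin{enumerate}
\item The groups $\Gamma_k/\Gamma_{k+1}$ and $\Gamma_\infty=\bigcap_k\Gamma_k$ are abelian;
\item The map $G\to\lim_kG/\Gamma_k$ is surjective.\tqed
\end{enumerate}
\end{defn}

If all the groups $G$ are abelian, as when $\calC$ is stable, we take $\Gamma_2$ to be trivial.

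\begin{lemma}\label{lem:prosolvable}
The $\infty$-categories $\calS_\ast^{\mathrm{cn}}$ and $\calS^{\mathrm{sc}}$ are prosolvable.
\end{lemma}
\begin{proof}
Put $G_k=\pi_1(\Map(X,\tau_{\leq k}Y),g)$, and let $\Gamma_k$ be the kernel of $G\to G_k$. These subgroups are preserved by change of basepoint and composition. In both cases $\Map(X,\tau_{\leq 1}Y)$ is discrete, so $\Gamma_1=G$.

Consider the fiber through $g$ of $\Map(X,\tau_{\leq k+1}Y)\to\Map(X,\tau_{\leq k}Y)$. It is the space of sections, pointed or not, of a bundle over $X$ with fiber $K(\pi_{k+1}Y,k+1)$ which has a section given by $g$. It is therefore a loop space. So the kernel of $G_{k+1}\to G_k$ is abelian, as is its subgroup $\Gamma_k/\Gamma_{k+1}$.

Finally, there is an exact sequence \cite[IX.3.1]{BK72}
\[
1\to\lim\nolimits^1_k\pi_2(\Map(X,\tau_{\leq k}Y),g)\to G\to\lim\nolimits_kG_k\to 1.
\]
This shows that $\Gamma_\infty$ is abelian. As $\lim_kG/\Gamma_k$ is a subgroup of $\lim_kG_k$, it also gives the required surjectivity.
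\end{proof}

For prosolvable $\calC$ we obtain a tower
\begin{equation}\label{eq:tower}
\calC\to\cdots\to\h_3\calC\to\h_2\calC\to\h_2\calC/\Gamma_\infty\to\cdots\to\h_2\calC/\Gamma_2\to\h_2\calC/\Gamma_1\simeq\h\calC.
\end{equation}
On mapping spaces, each single step has fibers $K(A,m)$ with $A$ abelian and $m\geq 1$. The mapping spaces of $\calC$ are the limits of those of the $\h_m\calC$. The mapping spaces of $\h_2\calC/\Gamma_\infty$ are the limits of those of the $\h_2\calC/\Gamma_k$, since the groups $G/\Gamma_k$ form a tower of surjections with limit $G/\Gamma_\infty$.

\subsection{Lifting along the tower}\label{ssec:lifting}

\begin{prop}\label{prop:exist}
A functor $F\colon I\to\h_n\calC$ is rectifiable in each of the following cases:
\begin{enumerate}
\item $n\geq 2$ and $\dBW I\leq n+1$;
\item $n=1$ and $\dBW I\leq 2$, and either $\calC$ is prosolvable or $I$ is a groupoid;
\item $\calC$ is stable and $\dHM I\leq n+1$.
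\end{enumerate}
\end{prop}
\begin{proof}
Put $E=E(F)$, so that $\h_nE\simeq I$. By Lemma \ref{lem:sections} we must find a section of $E$.

(1)~~Suppose given a section of $\h_mE$ with $m\geq n$. The pullback of $\h_{m+1}E\to\h_mE$ along it is a linear extension of degree $m$. Its class lies in cohomology of degree $m+2>n+1$, and so vanishes. Thus the section lifts to $\h_{m+1}E$. Passing to the limit gives a section of $E$.

(2)~~Here $E$ is prosolvable. In the first case it inherits filtrations from $\calC$. In the second, each $E_f$ is equivalent to the identity component of a space of endomorphisms, so has abelian fundamental group. Now apply the argument of (1) to each step of the tower \eqref{eq:tower} for $E$, passing to a limit twice.

(3)~~The argument of (1) applies for all $n\geq 1$, as the fundamental groups are abelian. The coefficients at stage $m$ are the $m$th homotopy groups of $\Map_\calC(Fx,Fy)$ at points in the component of $Ff$. Translation identifies these with $\pi_0\Map_\calC(\Sigma^mFx,Fy)$, independently of the basepoint. As composition is additive in each variable, this identifies the natural system with a bimodule. So the obstructions again vanish.
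\end{proof}

\begin{prop}\label{prop:full}
Suppose that $\calC$ is prosolvable and $\dBW I\leq 1$, or that $\calC$ is stable and $\dHM I\leq 1$. Then for $X,Y\colon I\to\calC$, every natural transformation $\phi\colon\h X\to\h Y$ is induced by a map $X\to Y$.
\end{prop}
\begin{proof}
By \cite[Proposition 5.1]{GHN17}, there is an equivalence
\[
\Map(X,Y)\simeq\lim_{(x\to y)\in\Tw I}\Map_\calC(X(x),Y(y)).
\]
Form the same limit at each stage of \eqref{eq:tower}. Then $\phi$ is a point of the limit at the bottom stage. Given a point at one stage, the fibers of the next stage over it form a $\Tw I$-diagram of spaces $K(A(f),m)$, that is, an $m$-gerbe banded by a natural system $A$. Such a gerbe has a global section if $H^{m+1}(I;A)=0$ \cite[Section 7.2.2]{Lur09}. This holds as $m\geq 1$; in the stable case $A$ comes from a bimodule, as in the previous proof. So $\phi$ lifts through the whole tower.
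\end{proof}

\section{Diagrams of spaces}\label{sec:spaces}

Throughout this section, $E$ is a linear extension of $I$ of degree $n$, and $D=H_nE$. In \S\ref{ssec:construction} we construct a functor from $E$ to simply connected spaces. In \S\ref{ssec:retraction} we show that it satisfies the retraction hypothesis of Proposition \ref{prop:detect}.

\subsection{The construction}\label{ssec:construction}

Model $E$ by a simplicial category with object set $O$; we suppress geometric realization. For each morphism $u$ of $I$, choose a vertex $\tilde u\in E_u$. For $x\in O$, set
\[
Y(x)=\coprod_{z\in O}E(z,x),\qquad R(x)=\coprod_{u\colon z'\to z}E(z,x).
\]
Define $s,t\colon R(x)\to Y(x)$ as follows. On the summand indexed by $u$, the map $s$ is the inclusion of $E(z,x)$, and $t$ is precomposition with $\tilde u$. Postcomposition makes $Y$ and $R$ into simplicial functors on $E$, and $s$ and $t$ are natural.

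The components of $Y(x)$ are the spaces $E_a$, where $a$ runs through the morphisms of $I$ with target $x$. Thus
\[
H_0Y(x)=\bigoplus_a\bbZ[a],\qquad H_nY(x)=\bigoplus_aD(a).
\]
The set $P(x)=\pi_0R(x)$ consists of the composable pairs $c=(a,u)$. The component $R_c$ is mapped isomorphically to $E_a$ by $s$, and is mapped to $E_{au}$ by $t$. A morphism $f\colon x\to y$ sends $(a,u)$ to $(fa,u)$.

Fix integers $q>p>n$. Let $K$ be the connected sum of two copies of $S^p\times S^q$. Up to homotopy, it is obtained by attaching a cell of dimension $p+q$ to
\[
K^\circ=S^p_0\vee S^q_0\vee S^p_1\vee S^q_1.
\]
Let $\alpha_0,\alpha_1\in H^p(K)$ be the basis dual to the two $p$-spheres. Orient the $q$-spheres so that $\alpha_i\cap[K]=[S^q_i]$. Our sign convention is that $(\alpha\times 1)\cap(w\times w')=(\alpha\cap w)\times w'$.

\begin{defn}
Set
\[
W(x)=\bigl(S^p\wedge(P(x)\times\{0,1\})_+\bigr)\vee\bigl(S^q\wedge Y(x)_+\bigr).
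\]
Map $K^\circ\wedge R(x)_+$ to $W(x)$ using the projection $R(x)\to P(x)\times\{i\}$ on $S^p_i\wedge R(x)_+$, the map $s$ on $S^q_0\wedge R(x)_+$, and the map $t$ on $S^q_1\wedge R(x)_+$. Define
\[
X(x)=W(x)\cup_{K^\circ\wedge R(x)_+}\bigl(K\wedge R(x)_+\bigr).
\]
This is a functor from $E$ to pointed $(p-1)$-connected spaces.\tqed
\end{defn}

Write $j\colon K\times R(x)\to X(x)$ for the evident map. We have $X(x)/W(x)=S^{p+q}\wedge R(x)_+$, and $\rho\mapsto j_\ast([K]\times\rho)$ splits the quotient map on homology. Therefore
\begin{equation}\label{eq:split}
\widetilde H_m X(x)\cong\widetilde H_mW(x)\oplus H_{m-p-q}R(x).
\end{equation}
In particular, $H_{q+k}X(x)=H_kY(x)$ for $0\leq k\leq n$, and $H^pX(x)$ is the group of functions $P(x)\times\{0,1\}\to\bbZ$.

\begin{lemma}\label{lem:cap}
Fix $0\leq k\leq n$ and $w\in H_{p+q+k}X(x)$, with image $(\rho_c)\in H_kR(x)=\bigoplus_cH_kR_c$. Then for $\lambda\in H^pX(x)$ we have
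\[
\lambda\cap w=\sum_{c\in P(x)}\bigl(\lambda(c,0)\,s_\ast\rho_c+\lambda(c,1)\,t_\ast\rho_c\bigr)\in H_kY(x).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:split}, the class $w$ is the sum of the classes $j_\ast([K]\times\rho_c)$ and a class coming from $S^q\wedge Y(x)_+$. As $q>p$, the class $\lambda$ restricts to zero on this last space, which therefore contributes nothing.

We have $H^p(K\times R_c)=H^p(K)\oplus H^p(R_c)$. The second component of $j^\ast\lambda$ is zero, since $j$ collapses $\{\ast\}\times R_c$. Thus $j^\ast\lambda=(\lambda(c,0)\alpha_0+\lambda(c,1)\alpha_1)\times 1$ on $K\times R_c$, and
\[
\lambda\cap j_\ast([K]\times\rho_c)=\lambda(c,0)\,j_\ast([S^q_0]\times\rho_c)+\lambda(c,1)\,j_\ast([S^q_1]\times\rho_c).
\]
The two classes on the right are $s_\ast\rho_c$ and $t_\ast\rho_c$ by construction.
\end{proof}

\subsection{The retraction}\label{ssec:retraction}

Forget basepoints, and let $F=\h_nX\colon I\to\h_n\calS$.

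\begin{prop}\label{prop:unstableretraction}
The map of natural systems $D\to H_n(F)$ has a retraction.
\end{prop}
\begin{proof}
Fix $f\colon x\to y$ and $\gamma\in H_n(F)(f)$. Evaluation defines homomorphisms
\[
\xi_\gamma\colon H_mX(x)\to H_{m+n}X(y),\qquad\xi_\gamma(w)=\ev_\ast(w\times\gamma).
\]
These are additive in $\gamma$, and satisfy $\xi_{v_\ast u^\ast\gamma}=v_\ast\circ\xi_\gamma\circ u_\ast$.

The class $\gamma$ comes from a connected CW complex $Z$ of dimension at most $n$, for instance the $n$-skeleton of a CW model of the component of $Ff$. As $X(x)$ is $(p-1)$-connected and $n<p$, the projection induces an isomorphism $H^pX(x)\cong H^p(X(x)\times Z)$. So $\ev^\ast\lambda=f^\ast\lambda\times 1$ on $X(x)\times Z$ for all $\lambda\in H^pX(y)$, and
\begin{equation}\label{eq:linear}
\lambda\cap\xi_\gamma(w)=\xi_\gamma(f^\ast\lambda\cap w).
\end{equation}

Fix $c=(a,u)\in P(x)$, and put $c'=(fa,u)\in P(y)$. Let $w\in H_{p+q}X(x)$ be the image under $j$ of the product of $[K]$ with a point of $R_c$. Let $\rho\in H_nR_{c'}$ be the $c'$-component of the image of $\xi_\gamma(w)$ in $H_nR(y)$. Take $\lambda$ in \eqref{eq:linear} to be the characteristic function of $(c',0)$, and then of $(c',1)$. Evaluating both sides by Lemma \ref{lem:cap} gives
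\[
s_\ast\rho=\xi_\gamma[a],\qquad t_\ast\rho=\xi_\gamma[au].
\]
We conclude that
\begin{equation}\label{eq:equivariant}
\xi_\gamma[a]\in D(fa)\subset H_nY(y),\qquad\xi_\gamma[au]=u^\ast\xi_\gamma[a]
\end{equation}
for all composable $a$ and $u$.

Now define $r(\gamma)=\xi_\gamma[1_x]$. By \eqref{eq:equivariant}, this lies in $D(f)$, and
\[
r(v_\ast u^\ast\gamma)=v_\ast\xi_\gamma[u]=v_\ast u^\ast r(\gamma).
\]
So $r$ is a map of natural systems. Evaluation at the identity of $x$ is the inclusion $E_f\to Y(y)$, so $r$ sends the image of any $\gamma\in H_n(E_f)=D(f)$ back to $\gamma$.
\end{proof}

\begin{theorem}\label{thm:unstable}
For $n\geq 1$, the following are equivalent:
\begin{enumerate}
\item $\dBW I\leq n+1$;
\item Every functor $I\to\h_n\calS_\ast^{\mathrm{cn}}$ is rectifiable;
\item Every functor $I\to\h_n\calS^{\mathrm{sc}}$ is rectifiable.
\end{enumerate}
If $n\geq 2$ or $I$ is a groupoid, then these are also equivalent to each of:
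\begin{enumerate}[resume]
\item Every functor $I\to\h_n\calS$ is rectifiable;
\item For every $\infty$-category $\calC$, every functor $I\to\h_n\calC$ is rectifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition (1) implies the others by Proposition \ref{prop:exist} and Lemma \ref{lem:prosolvable}.

Suppose that (1) fails. By Lemma \ref{lem:syzygy} and Theorem \ref{thm:classification}(3), there is a linear extension $E$ of degree $n$ with $\theta(E)\neq 0$. The functor $X$ takes values in pointed simply connected spaces, since $p\geq 2$. By Propositions \ref{prop:unstableretraction} and \ref{prop:detect}, the diagram $\h_nX$ is not rectifiable in $\calS$. It is therefore not rectifiable in $\calS_\ast^{\mathrm{cn}}$ or $\calS^{\mathrm{sc}}$ either, and (2)--(5) all fail.
\end{proof}

\begin{rmk}\label{rmk:finite}
As $p$ may be chosen freely, the counterexample can be made as highly connected as one likes. If $I$ is finite and $n=1$, take $D$ to have finitely generated free values. Then $Y(x)$ and $R(x)$ are equivalent to finite disjoint unions of tori, so each $X(x)$ is equivalent to a finite complex.\tqed
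\end{rmk}

\section{Diagrams of spectra}\label{sec:spectra}

This section treats the stable case. In \S\ref{ssec:lattices} we encode a free abelian group with an arbitrary family of operators in a single abelian group. In \S\ref{ssec:stablediagram} we apply this to the chains on the spaces $Y(x)$.

\subsection{Encoding operators}\label{ssec:lattices}

Fix a nonempty set $U$, and let $\Lambda=\bbZ\langle T_u:u\in U\rangle$ be the free ring on $U$. By a \textit{lattice} we mean a $\Lambda$-module which is free, of any rank, as an abelian group.

\begin{prop}\label{prop:lattices}
There is an additive functor $\Phi$ from lattices to abelian groups such that
\begin{enumerate}
\item $\Phi$ preserves short exact sequences of lattices;
\item The map $\Hom_\Lambda(N,N')\to\Hom_\bbZ(\Phi N,\Phi N')$ has an additive retraction which is natural in $N$ and $N'$.
\end{enumerate}
\end{prop}
\begin{proof}
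Let $\kappa\geq|U|$ be the successor of an infinite cardinal. The set $S\subset\kappa$ of ordinals of cofinality $\omega$ is stationary. We use two standard facts \cite[Chapter 8]{Jec03}. First, $S$ is a disjoint union of $\kappa$ stationary sets. Second, by Fodor's lemma, a regressive function on a stationary subset of $\kappa$ is constant on a stationary set.

By the first fact, there is a function $\nu\colon\kappa\to U$ such that $S\cap\nu^{-1}(u)$ is stationary for all $u$. Let $\Sigma$ be the set of strictly increasing sequences $\sigma\colon\omega\to\kappa$, and write $\sigma(\omega)=\sup_k\sigma(k)<\kappa$.

For a lattice $N$, let $V=N\otimes\bbZ[\Sigma]$ and $W=N\otimes\bbZ[\kappa]$, and let $N_0$ and $N_1$ be two copies of $N$. Consider the identity $N_0\to N_1$, together with the maps
\begin{align*}
g_k&\colon V\to W,& g_k(m\otimes\sigma)&=m\otimes\sigma(k)\qquad(k\leq\omega),\\
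\epsilon&\colon W\to N_0,&\epsilon(m\otimes\delta)&=m,\\
\psi&\colon W\to N_0,&\psi(m\otimes\delta)&=T_{\nu(\delta)}m.
\end{align*}
Set $L=V\oplus W\oplus N_0\oplus N_1$. Let $L_1,L_2,\ldots$ list the four summands of $L$ and the graphs of these countably many maps, in an order independent of $N$. Each $L_i$ is a direct summand of $L$. With $\ell_i$ the $i$th prime, define
\[
\Phi N=L+\sum_iL_i[1/\ell_i]\subset L\otimes\bbQ.
\]
This is an additive functor of $N$.

(1)~~There is a natural exact sequence
\[
0\to L\to\Phi N\to\bigoplus_iL_i\otimes(\bbZ[1/\ell_i]/\bbZ)\to 0.
\]
The groups $L$ and $L_i$ are free abelian and depend exactly on $N$. So the outer terms are exact functors of $N$, and hence so is $\Phi$.

(2)~~Fix $\phi\colon\Phi N\to\Phi N'$, and extend it to a map $L\otimes\bbQ\to L'\otimes\bbQ$. The image of $\Phi N'$ in $(L'/L'_i)\otimes\bbQ$ lies in $(L'/L'_i)\otimes\bbZ_{(\ell_i)}$, where no nonzero element is infinitely divisible by $\ell_i$. Hence $\phi(L_i)\subset L_i'\otimes\bbQ$ for all $i$. It follows that $\phi$ is the direct sum of four maps $\phi_V,\phi_W,\phi_0,\phi_1$ between the rationalized summands, that these commute with $g_k$, $\epsilon$, and $\psi$, and that $\phi_0=\phi_1$.

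The assignment $\phi\mapsto\phi_0$ is additive, respects composition, and sends $\Phi(g)$ to $g$. So it suffices to show that $\phi_0$ maps $N$ into $N'$ and is $\Lambda$-linear.

If $L'_i\neq N'_1$, then $N'_1$ maps isomorphically onto a direct summand of $L'/L'_i$. If $L_i'=N_1'$, then $N_0'$ does so. In either case we find $\phi_0(N)\subset N'\otimes\bbZ_{(\ell_i)}$. This holds for every prime, so $\phi_0(N)\subset N'$.

For linearity, fix $m\in N$. For $\delta<\kappa$, let $Z(\delta)\subset\kappa$ be the finite support of $\phi_W(m\otimes\delta)$. Given $\sigma\in\Sigma$, write $\phi_V(m\otimes\sigma)$ as a finite sum $\sum_ic_i\otimes\sigma_i$. Then
\begin{equation}\label{eq:ladder}
\phi_W(m\otimes\sigma(k))=\sum_ic_i\otimes\sigma_i(k)\qquad\text{for all }k\leq\omega.
\end{equation}

We claim that no ordinal $\beta$ lies in $Z(\delta)$ for infinitely many $\delta$. Otherwise we could choose $\sigma$ with $\beta\in Z(\sigma(k))$ for all $k<\omega$. This contradicts \eqref{eq:ladder}, as each of the finitely many $\sigma_i$ takes the value $\beta$ at most once. By Fodor's lemma, the set of $\delta$ for which $Z(\delta)$ contains an ordinal below $\delta$ is therefore not stationary.

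Next, let $C$ be the closed unbounded set of those $\delta$ such that $Z(\beta)\subset\delta$ for all $\beta<\delta$. We claim that if $\delta\in C\cap S$, then $Z(\delta)$ contains no ordinal $\beta>\delta$. Choose $\sigma$ with $\sigma(\omega)=\delta$. For large finite $k$ we have $\sigma_i(k)\neq\sigma_{i'}(k)$ whenever $\sigma_i(\omega)\neq\sigma_{i'}(\omega)$, and $\sigma_i(k)\geq\delta$ whenever $\sigma_i(\omega)>\delta$. As $Z(\sigma(k))\subset\delta$, the terms of \eqref{eq:ladder} with $\sigma_i(\omega)=\beta$ sum to zero for such $k$. Thus their coefficients $c_i$ sum to zero. Taking $k=\omega$ in \eqref{eq:ladder} now gives $\beta\notin Z(\delta)$.

So $Z(\delta)\subset\{\delta\}$ for all $\delta\in S$ outside a nonstationary set. Given $u\in U$, we may choose such a $\delta$ with $\nu(\delta)=u$, and write $\phi_W(m\otimes\delta)=c\otimes\delta$. Applying $\epsilon$ gives $c=\phi_0(m)$. Applying $\psi$ then gives $\phi_0(T_um)=T_u\phi_0(m)$.
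\end{proof}

\subsection{The stable diagram}\label{ssec:stablediagram}

Suppose that $I$ is nonempty. Let $M$ be a bimodule with free abelian values, and let $E$ be a linear extension of degree $n$ with $H_nE=M$. Define $Y(x)$ and $\tilde u$ as in \S\ref{ssec:construction}, and take $U$ to be the set of morphisms of $I$.

For $u\colon z'\to z$, let $T_u$ act on the simplicial abelian group $\bbZ[Y(x)]$ by precomposition with $\tilde u$ on the summand $\bbZ[E(z,x)]$, and by zero on the other summands. Then $x\mapsto\bbZ[Y(x)]$ is a simplicial functor from $E$ to simplicial lattices. Applying $\Phi$ in each degree gives a simplicial functor
\[
X(x)=\Phi\,\bbZ[Y(x)]
\]
to simplicial abelian groups, and hence functors $E\to\calD(\bbZ)\to\Sp$. Let $F=\h_nX\colon I\to\h_n\Sp$.

The homology of $Y(x)$ vanishes in degrees strictly between $0$ and $n$, and
\[
A(x)=H_0Y(x)=\bigoplus_{a\colon z\to x}\bbZ[a],\qquad B(x)=H_nY(x)=\bigoplus_{a\colon z\to x}M(z,x)
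\]
are lattices. The cycles and boundaries of $\bbZ[Y(x)]$ are also lattices. By Proposition \ref{prop:lattices}(1), we have natural identifications
\[
\pi_0X(x)=\Phi A(x),\qquad\pi_kX(x)=0\quad(0<k<n),\qquad\pi_nX(x)=\Phi B(x).
\]

\begin{prop}\label{prop:stableretraction}
The map of natural systems $M\to H_n(F)$ has a retraction.
\end{prop}
\begin{proof}
Fix $f\colon x\to y$ and $\gamma\in H_n(F)(f)$. Each component of $\Omega^\infty X(y)$ is $(n-1)$-connected, so its $n$th homology is $\pi_nX(y)$. Evaluation at $b\in\pi_0X(x)$ therefore sends $\gamma$ to an element $\xi_\gamma(b)\in\pi_nX(y)$. This is additive in $b$: we have $\ev_{b+b'}\simeq\ev_b+\ev_{b'}$, and $H_n$ takes a product of two $(n-1)$-connected spaces to a direct sum. We obtain a homomorphism
\[
\xi_\gamma\colon\Phi A(x)\to\Phi B(y),
\]
additive in $\gamma$, such that $\xi_{v_\ast u^\ast\gamma}=\Phi B(v)\circ\xi_\gamma\circ\Phi A(u)$. Let $\eta_\gamma\colon A(x)\to B(y)$ be its image under the retraction of Proposition \ref{prop:lattices}(2). Then $\eta_\gamma$ is $\Lambda$-linear, and $\eta_{v_\ast u^\ast\gamma}=B(v)\circ\eta_\gamma\circ A(u)$.

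Let $\mu_x\colon B(y)\to M(x,y)$ add up the components indexed by morphisms with source $x$, and discard the others. Define
\[
r(\gamma)=\mu_x\eta_\gamma[1_x]\in M(x,y).
\]
For $u\colon x'\to x$ we have $A(u)[1_{x'}]=[u]=T_u[1_x]$ and $\mu_{x'}T_u=u^\ast\mu_x$. For $v\colon y\to y'$ we have $\mu_{x'}B(v)=v_\ast\mu_{x'}$. Hence
\[
r(v_\ast u^\ast\gamma)=v_\ast\mu_{x'}\eta_\gamma T_u[1_x]=v_\ast\mu_{x'}T_u\eta_\gamma[1_x]=v_\ast u^\ast r(\gamma),
\]
so $r$ is a map of natural systems.

Finally, suppose that $\gamma$ comes from $H_n(E_f)=M(x,y)$, and represent it by an $n$-cycle of $E_f$. Postcomposition with this cycle is a $\Lambda$-linear map $\zeta$ from the $0$-chains of $Y(x)$ to the $n$-cycles of $Y(y)$. It induces the map $\eta\colon A(x)\to B(y)$ which sends $[a]$ to $a^\ast\gamma$ in the summand indexed by $fa$.

The identification of the $n$th homology of a component of $X(y)$ with $\pi_nX(y)$ is induced by the linear extension $\bbZ[X(y)]\to X(y)$ of the identity. As $\Phi$ is additive, it follows that $\xi_\gamma$ is induced by $\Phi(\zeta)$. Thus $\xi_\gamma=\Phi(\eta)$, so that $\eta_\gamma=\eta$ and $r(\gamma)=\gamma$.
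\end{proof}

\begin{theorem}\label{thm:stable}
For $n\geq 1$, the following are equivalent:
\begin{enumerate}
\item $\dHM I\leq n+1$;
\item Every functor $I\to\h_n\calC$ with $\calC$ stable is rectifiable;
\item Every functor $I\to\h_n\Sp$ is rectifiable;
\item Every functor $I\to\h_n\calD(\bbZ)$ is rectifiable.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:exist}(3) shows that (1) implies (2), of which (3) and (4) are special cases.

Suppose that (1) fails. By Lemma \ref{lem:syzygy} and Theorem \ref{thm:classification}(3), we may choose $M$ and $E$ as above with $\theta(E)\neq 0$. By Propositions \ref{prop:stableretraction} and \ref{prop:detect}, the diagram $\h_nX$ is not rectifiable in $\Sp$. It is then not rectifiable in $\calD(\bbZ)$ either, so (3) and (4) fail.
\end{proof}

\begin{rmk}
The proof only involves the homotopy groups of $X$ in degrees at most $n$, so applies equally to $\tau_{\leq n}X$. It is therefore enough in (4) to consider complexes with homology in the two degrees $0$ and $n$.\tqed
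\end{rmk}

\section{Transformations and computations}\label{sec:complements}

In \S\ref{ssec:transformations} we deduce the result on natural transformations by applying the main theorems to $I\times[1]$. In \S\ref{ssec:computations} we compute the dimensions quoted in \S\ref{ssec:examples}.

\subsection{Natural transformations}\label{ssec:transformations}

\begin{lemma}\label{lem:product}
If $I$ is nonempty, then $\dim(I\times[1])\geq\dim I+1$ for either dimension.
\end{lemma}
\begin{proof}
We have $\Tw(I\times[1])=\Tw I\times\Tw[1]$, and $\Tw[1]$ is a cospan whose middle object is the nonidentity arrow. Given a natural system $D$ on $I$, let $D'$ be the cospan $0\to D\leftarrow 0$. Its derived limit over $\Tw[1]$ is $D$ in cohomological degree $1$, so $H^{k+1}(I\times[1];D')\cong H^k(I;D)$.

If $D$ comes from a bimodule $M$, then $D'$ comes from the bimodule with value $M(x,y)$ at $((x,0),(y,1))$ and zero elsewhere.
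\end{proof}

\begin{theorem}\label{thm:full}
For $\calC=\calS_\ast^{\mathrm{cn}}$ or $\calS^{\mathrm{sc}}$, the functor $\h\Fun(I,\calC)\to\Fun(I,\h\calC)$ is full and essentially surjective if and only if $\dBW I\leq 1$. For $\calC=\Sp$ or $\calD(\bbZ)$, this holds if and only if $\dHM I\leq 1$.
\end{theorem}
\begin{proof}
The bounds are sufficient by Propositions \ref{prop:exist} and \ref{prop:full}.

Conversely, suppose that the functor is full and essentially surjective. A diagram $I\times[1]\to\h\calC$ is a natural transformation between two diagrams $I\to\h\calC$. We may rectify its source and target, and then lift the transformation to a map in $\Fun(I,\calC)$. So every diagram $I\times[1]\to\h\calC$ is rectifiable. By Theorem \ref{thm:unstable} or \ref{thm:stable}, the relevant dimension of $I\times[1]$ is at most $2$. Now apply Lemma \ref{lem:product}.
\end{proof}

\subsection{Some dimensions}\label{ssec:computations}

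We make no claim of novelty for the following computations, and include them so that the examples can be checked directly.

If $G$ is a group, then $\Tw G$ is a connected groupoid with vertex group $G$. So natural systems are $G$-modules, and their cohomology is group cohomology. Each comes from a bimodule with trivial right action. Hence $\dBW G=\dHM G=\operatorname{cd}G$.

\begin{lemma}
We have $\dHM\Idem^k=0$ and $\dBW\Idem^k=k$.
\end{lemma}
\begin{proof}
The monoid ring of $\Idem^k$ is a finite product of copies of $\bbZ$, so is projective as a bimodule over itself. This gives the first claim.

Let $D$ be a natural system on $\Idem$. The normalized cochain complex computing $H^\ast(\Idem;D)$ has $D(1)$ in degree $0$ and $D(e)$ in each positive degree. The differential out of degree $m\geq 1$ is $e_\ast+e^\ast-1$ for $m$ odd, and $e_\ast-e^\ast$ for $m$ even. Decompose $D(e)$ under the commuting idempotents $e_\ast$ and $e^\ast$. On each of the four summands, these differentials are alternately zero and invertible. So $H^m(\Idem;D)=0$ for $m\geq 2$. Taking tensor products of projective resolutions gives $\dBW\Idem^k\leq k$.

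Now take $D(1)=0$ and $D(e)=\bbZ$, with $e_\ast=1$ and $e^\ast=0$. The cohomology of $D$ is $\bbZ$, concentrated in degree $1$. By the K\"unneth theorem, the $k$-fold external tensor power of $D$ has $H^k=\bbZ$.
\end{proof}

Khusainov \cite{Khu93} showed that $\dHM\bbR=3$. We need only the lower bound.

\begin{lemma}
We have $\dBW\bbR\geq\dHM\bbR\geq 3$.
\end{lemma}
\begin{proof}
The category $\Tw\bbR$ is the poset of compact intervals $[a,b]$, ordered by inclusion. Every natural system comes from a bimodule, by extension by zero. Let $D[a,b]$ be the free abelian group on the subintervals of $[a,b]$ with rational endpoints. We show that $\Ext^3(\bbZ,D)\neq 0$.

For irrational $r$, let $Q_r$ be the natural system with value $\bbZ$ at $[r,r]$ and zero elsewhere. Let $L$ be the kernel of the surjection $\bbZ\to\bigoplus_rQ_r$. This gives an exact sequence
\[
\Ext^2(L,D)\to\prod_r\Ext^3(Q_r,D)\to\Ext^3(\bbZ,D).
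\]
Sending $[a,b]$ to the chain complex of the full simplex on $\bbQ\cap[a,b]$ resolves $L$ by countable sums of representables. As $D$ has countable values, the first group has cardinality at most $2^{\aleph_0}$. So it suffices to show that $\Ext^3(Q_r,D)\neq 0$ for each $r$, for then the middle group has larger cardinality.

Let $P,P_-,P_+,P_0\subset\bbZ$ be supported on the intervals with $a\leq r\leq b$, with $a<r\leq b$, with $a\leq r<b$, and with $a<r<b$, respectively. There is an exact sequence
\[
0\to P_0\to P_-\oplus P_+\to P\to Q_r\to 0.
\]
Here $P$ is representable, and $P_-$, $P_+$, and $P_0$ are increasing unions of sequences of representables. Their $\Ext$ groups into $D$ are therefore derived limits of towers, and vanish above degree $1$. As $\lim^1$ is right exact, we obtain
\[
\Ext^3(Q_r,D)\cong\lim\nolimits^1_k\frac{D[r-\frac1k,r+\frac1k]}{D[r-\frac1k,r]\oplus D[r,r+\frac1k]}.
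\]
The $k$th group is free on the rational subintervals of $[r-\frac1k,r+\frac1k]$ which contain $r$. Writing $G_i$ for the span of those that occur at stage $i$ but not at stage $i+1$, this tower is $\{\bigoplus_{i\geq k}G_i\}_k$, and each $G_i$ is nonzero. Its $\lim^1$ is $\prod_iG_i/\bigoplus_iG_i\neq 0$.
\end{proof}

\end{document}
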